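# A short proof of the minimax rate of entropy estimation over Lipschitz balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jiao, Weissman and Wu determined the minimax rate for estimating the entropy of a density in a Lipschitz ball. We give a short, elementary proof of both halves of their theorem, including the dependence on the radius. The estimator is one explicit function of a sliding-window count. The proof uses no maximal inequality, sample splitting, theory of best approximation or Poissonization. It also extends the upper bound from $p\ge2$ to every $p>1$.

## 1. Introduction

For $s>0$, $1\le p<\infty$ and $r=\lceil s\rceil$, put
$$
\Delta_u^rf(x)=\sum_{j=0}^r(-1)^{r-j}\binom rj f\big(x+(j-\tfrac r2)u\big),
\qquad
\|f\|_{\rm Lip}=\|f\|_p+\sup_{u\neq0}\frac{\|\Delta_u^rf\|_p}{|u|^s},
$$
with norms taken over $\mathbb R^d$. Let $\mathcal F=\mathrm{Lip}_{s,p,d}(L)$ be the set of probability densities supported in $[0,1]^d$ with $\|f\|_{\rm Lip}\le L$. We observe independent $X_1,\dots,X_n$ with density $f$ and estimate $H(f)=-\int f\ln f$. The minimax risk is
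$$
\mathcal R=\Big(\inf_{\hat H}\sup_{f\in\mathcal F}\mathbb E_f\big(\hat H-H(f)\big)^2\Big)^{1/2}.
$$

**Theorem.** *Let $d\ge1$, $s>0$ and $1\le p<\infty$. There are constants $L_0>1$ and $c,C>0$, depending only on $s,p,d$, with the following property. For all $n$ and $L$ with $L_0\le L\le(n\ln n)^{s/d}$, put*
$$
\rho=(n\ln n)^{-\frac s{s+d}}L^{\frac d{s+d}}.
$$
*Then:*

*(a) if $s\le2$ and $p>1$, then $\mathcal R\le C(\rho+n^{-1/2}\ln L)$;*

*(b) in all cases, $\mathcal R\ge c(\rho+n^{-1/2}\ln L)$.*

### Previous work

With $p\ge2$ in part (a), this is Theorem 1 of Han, Jiao, Weissman and Wu [3]. Their proof builds on the solution of the discrete problem by Jiao, Venkat, Han and Weissman [5] and by Wu and Yang [12]. I know of no other proof of the full statement.

Two simpler approaches give partial results. For $s\le1$ and bounded densities, the upper bound reduces to the discrete problem [3, §4.3]. On Hölder balls, Jiao, Gao and Han [4] showed that the nearest-neighbour estimator is optimal up to logarithmic factors.

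### What is new

The contribution is a simpler proof, together with the range $1<p<2$ in (a). We keep the outline of [3]: estimate the entropy of a smoothed density, and prove the lower bound with randomly weighted bumps. Each of its four difficult steps is replaced by a direct calculation.

| Step | In [3] | Here |
|---|---|---|
| Smoothing error | Approximation by nonnegative $C^2$ functions; the Hardy–Littlewood maximal inequality | A tangent-plane inequality (§2) |
| Estimator | Three subsamples; a test between two regimes; best polynomial approximation; Taylor bias correction; truncation | One formula for all counts (§§3–4) |
| Priors | Duality with best rational approximation; Ditzian–Totik moduli | A partial fraction expansion (§5) |
| Indistinguishability | Unnormalized densities; Poissonization; a bound for Poisson mixtures | Expansion of $f^{\otimes n}$ in one weight at a time (§6) |

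Several ideas come from elsewhere.

- Lemma 1 is a finite-difference version of the Lions–Villani inequality $\|(f')^2/f\|_p\le C_p\|f''\|_p$ for nonnegative $f$ [6].
- Choosing a single function of the count, with small bias and controlled increments, is the approach of Paninski [7] and of Valiant and Valiant [10]. Our choice is an explicit correction of the harmonic-number estimators of Grassberger [2] and Zhang [13].
- The measures in Lemma 5 are, apart from the position of finitely many atoms, those constructed by Wang [11, §3.1] to separate non-integer moments in Rényi entropy estimation. We add identity (10), which gives the separation for $x\ln x$.

No result of these papers, or of [3], is assumed.

### Tools and conventions

Besides the inequalities of Jensen, Hölder and Chebyshev, we use three textbook facts.

- The Laguerre polynomials $\mathcal L_i(x)=\sum_{l=0}^i\binom il(-x)^l/l!$ are orthonormal for $e^{-x}dx$ on $[0,\infty)$ [8, §5.1].
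- The Efron–Stein inequality: if $T$ is a symmetric, square-integrable function of i.i.d. $X_1,\dots,X_n$, then $\operatorname{Var}T\le n\,\mathbb E(T-Z)^2$ for every function $Z$ of $X_1,\dots,X_{n-1}$ [1, Theorem 3.1].
- Pinsker's inequality: $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ [9, Lemma 2.5].

Constants $c,C$ depend only on $s,p,d$ and may change from line to line. Since $L_0\le L\le(n\ln n)^{s/d}$, enlarging $L_0$ makes both $L$ and $n$ as large as we wish. The word "large" is always used in this sense.

Both halves of the proof use the bandwidth $h=(Ln\ln n)^{-1/(s+d)}$, which satisfies
$$
\rho=Lh^s=\frac1{h^d\,n\ln n}\le1,
\qquad
n^{d/(s+d)}\le h^{-d}\le n\ln n. \tag{1}
$$

## 2. The smoothing error

In §§2–4 we assume $s\le2$ and $p>1$. For $y,z\ge0$ write
$$
w(y,z)=\frac{(y-z)_+^2}{y},
$$
with the convention $0/0=0$.

**Lemma 1.** *If $0\le f\in L^p(\mathbb R^d)$ and $u\in\mathbb R^d$, then*
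$$
\big\|w\big(f,f(\cdot-u)\big)\big\|_p\le\frac{2p-1}{p-1}\,\|\Delta_u^2f\|_p .
$$

*Proof.* The function $B(a,y)=a_+^{2p-1}y^{1-p}$ is differentiable on $\mathbb R\times(0,\infty)$. It is convex, because it is the $p$-th power of $y\,(a/y)_+^{2-1/p}$, the perspective of a nonnegative convex function.

Fix $\eta>0$ and put
$$
a(x)=f(x)-f(x-u),\qquad y(x)=f(x)+\eta,\qquad D(x)=\Delta_u^2f(x-u),\qquad W=\frac{a_+^2}{y}.
$$
Since $a_+\le f$, we have $W\le f$ and $B(a,y)\le f^p$. A convex function lies above its tangent plane, so
$$
B(a-D,\,y-a)\ \ge\ B(a,y)-(2p-1)W^{p-1}D+(p-1)W^p .
$$
The pair $(a-D,y-a)$ at $x$ equals the pair $(a,y)$ at $x-u$. Hence the two $B$ terms have the same finite integral, and
$$
(p-1)\|W\|_p^p\le(2p-1)\int W^{p-1}D\le(2p-1)\|W\|_p^{p-1}\|D\|_p .
$$
Thus $\|W\|_p\le\frac{2p-1}{p-1}\|D\|_p$. Let $\eta\downarrow0$ and use monotone convergence. ∎

For a random variable $Y\ge0$ with finite mean, let $\operatorname{Ent}Y=\mathbb E[Y\ln Y]-\mathbb EY\ln\mathbb EY\ge0$.

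**Lemma 2.** *If $Y'$ is an independent copy of $Y$, then $\operatorname{Ent}Y\le C\big(\mathbb E\,w(Y,Y')^p\big)^{1/p}$.*

*Proof.* Both sides are homogeneous of degree one, so we may assume $\mathbb EY=1$. For $y\ge0$,
$$
y\ln y-y+1\le C\,\frac{(y-1)^2}{y+1}\,(y+1)^{1-1/p},
$$
because the ratio of the two sides extends continuously to $y=1$ and tends to $0$ as $y\to\infty$. Take expectations and apply Hölder's inequality, using $\mathbb E(Y+1)=2$. Then apply Jensen's inequality to the convex function $z\mapsto(Y-z)^2/(Y+z)$, using $\mathbb EY'=1$. With norms on the probability space, this gives
$$
\operatorname{Ent}Y\le C\Big\|\frac{(Y-1)^2}{Y+1}\Big\|_p\le C\Big\|\frac{(Y-Y')^2}{Y+Y'}\Big\|_p .
$$
The last fraction is at most $w(Y,Y')+w(Y',Y)$. ∎

Let $U$ be uniform on $Q=[0,h]^d$, and let $f_h(x)=\mathbb Ef(x-U)$. For $f\in\mathcal F$, this is a density supported in $\Omega=[0,2]^d$, and $\|f_h\|_p\le L$.

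**Proposition 3.** *For $f\in\mathcal F$ we have $0\le H(f_h)-H(f)\le C\rho$.*

*Proof.* We have $\|\Delta_u^2f\|_p\le2L|u|^s$. For $s>1$ this follows from the definition, and for $s\le1$ from $\|\Delta^2_uf\|_p\le2\|\Delta_u^1f\|_p$.

Let $U'$ be an independent copy of $U$. By Fubini's theorem, Lemma 2 and Hölder's inequality on $\Omega$,
$$
H(f_h)-H(f)=\int_\Omega\operatorname{Ent}f(x-U)\,dx
\le C\Big(\mathbb E\int w\big(f(x-U),f(x-U')\big)^p\,dx\Big)^{1/p}.
$$
Apply Lemma 1 with $u=U'-U$. Since $|u|\le h\sqrt d$, the right side is at most $CLh^s=C\rho$. ∎

## 3. Estimating $q\ln q$ from one binomial count

The second derivative of $q\ln q$ is $1/q$. We replace it by $(1-K(q))/q$, where $K$ is a polynomial with $K(0)=1$ and small integral.

**Lemma 4.** *Let $k$ be an integer with $1\le k\le n/4$. There are explicit numbers $b_0,\dots,b_n$ such that, for every $q\in[0,1]$ and $N\sim\mathrm{Bin}(n,q)$,*
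$$
|\mathbb E\,b_N-q\ln q|\le\frac2{nk}, \tag{2}
$$
*and such that the increments $\beta_j=n(b_{j+1}-b_j)$ satisfy*
$$
\Big|\beta_j-\ln\frac{j+1}n\Big|\le1+\frac{e^{7k}}{j+1}\qquad(0\le j<n). \tag{3}
$$

*Proof.* **Construction and bias.** Put $m=n-2k\ge n/2$ and
$$
P=\frac1k\sum_{i=0}^{k-1}\mathcal L_i,\qquad
K(q)=(1-q)^mP(mq)^2,\qquad
\Phi(q)=q\ln q-\int_q^1\Big(1-\frac qt\Big)K(t)\,dt .
$$
By orthonormality,
$$
|\Phi(q)-q\ln q|\le\int_0^1K\le\frac1m\int_0^\infty e^{-x}P(x)^2\,dx=\frac1{mk}\le\frac2{nk}.
$$
Differentiation gives $\Phi'(1)=1$ and $q\Phi''(q)=1-K(q)$. Since $K(0)=1$ and $\deg K=n-2$, the function $\Phi$ is a polynomial of degree at most $n$. The binomial probabilities $\binom njq^j(1-q)^{n-j}$ form a basis for such polynomials. So there are unique $b_j$ with $\Phi(q)=\mathbb E\,b_N$ for all $q$, and (2) holds.

**A formula for the increments.** Let $M\sim\mathrm{Bin}(n-1,q)$, and define $\kappa_0,\dots,\kappa_{n-1}$ in the same way by $K(q)=\mathbb E\,\kappa_M$. Differentiating the binomial probabilities gives
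$$
\Phi'(q)=\mathbb E\,\beta_M,\qquad q\Phi''(q)=\mathbb E\big[M(\beta_M-\beta_{M-1})\big],
$$
where the term with $M=0$ is zero. Hence $\beta_{n-1}=\Phi'(1)=1$. Comparing coefficients in $q\Phi''=1-K$ gives $j(\beta_j-\beta_{j-1})=1-\kappa_j$. Therefore
$$
\beta_j=1-\sum_{i=j+1}^{n-1}\frac1i+\sum_{i=j+1}^{n-1}\frac{\kappa_i}i .
$$
The harmonic sum exceeds $\ln\frac n{j+1}$ by a number in $[0,1]$. So (3) follows once we show that $\sum_i|\kappa_i|\le e^{7k}$.

**The size of $\kappa_i$.** Write $P(x)^2=\sum_{l\le2k-2}c_lx^l$ and $(x)_l=x(x-1)\cdots(x-l+1)$. Counting ordered choices of $l$ successes and $m$ failures gives
$$
\mathbb E\big[(M)_l\,(n-1-M)_m\big]=(n-1)_{l+m}\,q^l(1-q)^m .
$$
Consequently
$$
\kappa_i=\sum_lc_l\,m^l\,\frac{(i)_l}{(n-1)_l}\cdot\frac{(n-1-i)_m}{(n-1-l)_m}.
$$
A term vanishes unless $l\le i<2k$. In that range the first fraction is at most $(2k/m)^l$ and the second is at most $1$. The coefficient of $x^l$ in $P$ has absolute value at most $2^k/l!$, so
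$$
|\kappa_i|\le\sum_l|c_l|(2k)^l\le(2^ke^{2k})^2\le e^{6k}.
$$
At most $2k$ of the $\kappa_i$ are nonzero, and $2k\,e^{6k}\le e^{7k}$. ∎

## 4. Proof of the upper bound

Take $k=\lfloor\frac1{16}\ln h^{-d}\rfloor$. By (1), for large $n$ we have $1\le k\le n/4$ and
$$
k\ge c\ln n,\qquad k^2e^{14k}\le e^{16k}\le h^{-d}. \tag{4}
$$
With $b_j$ from Lemma 4, the estimator is
$$
\boxed{\ \hat H=d\ln h-h^{-d}\int_\Omega b_{N(x)}\,dx,\qquad N(x)=\#\{i\le n:\ x\in X_i+Q\}.\ }
$$

**Bias.** We have $N(x)\sim\mathrm{Bin}(n,q(x))$ with $q=h^df_h$, and
$$
H(f_h)=d\ln h-h^{-d}\int_\Omega q\ln q .
$$
By Proposition 3, (2), (4) and (1),
$$
|\mathbb E\hat H-H(f)|\le C\rho+\frac{2^{d+1}}{nkh^d}\le C\rho .
$$

**Variance.** Let $M(x)\sim\mathrm{Bin}(n-1,q(x))$ be the same count without $X_n$. Then
$$
b_{N(x)}=b_{M(x)}+\tfrac1n\,\beta_{M(x)}\,\mathbf 1\{x\in X_n+Q\}.
$$
The cube $X_n+Q$ lies in $\Omega$ and has volume $h^d$. So, for a function $Z$ of $X_1,\dots,X_{n-1}$,
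$$
\hat H-Z=-\frac1{nh^d}\int_{X_n+Q}\big(\beta_{M(x)}-d\ln h\big)\,dx .
$$
Apply the Efron–Stein inequality, and then Jensen's inequality on this cube. The event $\{x\in X_n+Q\}$ has probability $h^df_h(x)$ and is independent of $M(x)$. Hence
$$
\operatorname{Var}\hat H\le\frac1n\int_\Omega f_h(x)\,\mathbb E\big(\beta_{M(x)}-d\ln h\big)^2\,dx. \tag{5}
$$

Fix $x$ with $q=q(x)>0$, and let $\xi=(M+1)/(nq)$. Then
$$
\mathbb E\xi\le1+\frac1{nq},\qquad \mathbb E\xi^{-1}=1-(1-q)^n\le1 .
$$
By (3),
$$
|\beta_M-d\ln h|\le|\ln f_h|+|\ln\xi|+1+\frac{e^{7k}}{M+1}.
$$
Since $\ln^2\xi\le\xi+\xi^{-1}$ and $(M+1)^{-2}\le\xi^{-1}/(nq)$, we obtain
$$
\mathbb E(\beta_M-d\ln h)^2\le C\Big(1+\ln^2f_h+\frac{e^{14k}}{nq}\Big). \tag{6}
$$

Next let $T=L^{p/(p-1)}$. Considering $t\le1$, $1<t\le T$ and $t>T$ separately shows that
$$
t\ln^2t\le1+2t\ln^2T+Ct\,(t/T)^{p-1}\qquad(t\ge0).
$$
As $\int f_h^p\le L^p=T^{p-1}$, this gives $\int_\Omega f_h\ln^2f_h\le C\ln^2L$. Substituting (6) into (5) and using (4) and (1),
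$$
\operatorname{Var}\hat H\le C\Big(\frac{\ln^2L}n+\frac{e^{14k}}{n^2h^d}\Big)
\le C\Big(\frac{\ln^2L}n+\frac1{(nkh^d)^2}\Big)
\le C\Big(\frac{\ln^2L}n+\rho^2\Big).
$$
Together with the bias bound, this proves part (a). ∎

## 5. Two measures with matching moments

**Lemma 5.** *For each integer $m\ge1$ there are $A,\gamma>0$, depending only on $m$, with the following property. For every integer $k\ge1$ there are finitely supported probability measures $\mu_0,\mu_1$ on $[0,k^2]$ such that*
$$
\int x^l\,d\mu_0=\int x^l\,d\mu_1\qquad(l=0,\dots,k), \tag{7}
$$
$$
\int(1+x)^m\,d\mu_j\le A\qquad(j=0,1), \tag{8}
$$
$$
\int x\ln x\,d(\mu_1-\mu_0)\ge\gamma. \tag{9}
$$

*Proof.* Let
$$
E=\Big\{\frac12,\frac13,\dots,\frac1{m+2}\Big\}\cup\{1^2,2^2,\dots,k^2\},
\qquad F(z)=z\prod_{y\in E}\Big(1-\frac zy\Big).
$$
Let $\nu$ be the signed measure with mass $1/F'(x)$ at each root $x$ of $F$. The partial fraction expansion of $1/F$ reads
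$$
\frac1{F(z)}=\int\frac{d\nu(x)}{z-x}.
$$

**Moments.** Expand both sides in powers of $1/z$. Since $\deg F\ge k+2$, we get $\int x^l\,d\nu=0$ for $l=0,\dots,k$.

**Separation.** For $x\ge0$,
$$
x\ln x=\int_0^\infty\Big(\frac x{1+t}-1+\frac t{x+t}\Big)\,dt .
$$
The measure $\nu$ annihilates the first two terms. The expansion at $z=-t$ evaluates the third, so
$$
\int x\ln x\,d\nu=\int_0^\infty\frac{-t}{F(-t)}\,dt=\int_0^\infty\prod_{y\in E}\Big(1+\frac ty\Big)^{-1}dt. \tag{10}
$$
Since $1+t/y\le e^{t/y}$, this is at least $\big(\sum_{y\in E}1/y\big)^{-1}\ge(m+2)^{-2}$.

**Size of the atoms.** We have $\nu\{0\}=1$. For $x\in E$,
$$
|F'(x)|=\prod_{y\in E\setminus\{x\}}|1-x/y| .
$$

If $x\le\frac12$, the squares contribute at least $1-\frac12\sum_i i^{-2}>\frac16$ to this product. Each of the other $m$ factors is at least $1/(m+2)$. So $|\nu\{x\}|\le6(m+2)^m$.

If $x=j^2$, the other squares contribute
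$$
\prod_{i\le k,\ i\ne j}\frac{|i-j|\,(i+j)}{i^2}=\frac{(k-j)!\,(k+j)!}{2\,(k!)^2}\ge\frac12 .
$$
Each of the remaining $m+1$ factors is at least $2j^2-1\ge j^2$. So $|\nu\{j^2\}|\le2j^{-2m-2}$.

It follows that $\int(1+x)^m\,d|\nu|\le A$ for some $A$ depending only on $m$. The positive and negative parts of $\nu$ have the same mass, and this mass lies in $[1,A]$. Normalize them to get $\mu_1$ and $\mu_0$ respectively, and take $\gamma=A^{-1}(m+2)^{-2}$. ∎

## 6. Proof of the lower bound

Now $s>0$ and $1\le p<\infty$ are arbitrary. We use Le Cam's method with two priors [9, §2.7.4] in the following form.

**Lemma 6.** *Let $\pi_0,\pi_1$ be finitely supported priors on densities, and suppose that the resulting laws of $(X_1,\dots,X_n)$ are within total variation distance $\frac12$. Let $|t_0-t_1|\ge4\tau>0$. Suppose that for $j=0,1$, with $\pi_j$-probability at least $\frac78$, we have $f\in\mathcal F$ and $|H(f)-t_j|\le\tau$. Then $\mathcal R\ge\tau/3$.*

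*Proof.* Let $\hat H$ have mean squared error at most $V$ on $\mathcal F$. Guess the index $j$ for which $t_j$ is nearer to $\hat H$. By Markov's inequality, this test errs with probability at most $\frac18+V/\tau^2$ under either prior. The two error probabilities sum to at least $1-\mathrm{TV}\ge\frac12$. Hence $V\ge\tau^2/8$. ∎

### 6.1 Bumps

Fix a $C^\infty$ density $\varphi$ supported in $(0,1)^d$. For a cube $I=x_0+[0,\lambda]^d$, let $\varphi_I(x)=\lambda^{-d}\varphi((x-x_0)/\lambda)$.

Let $g=\sum_i\theta_i\varphi_{I_i}$, where $\theta_i\ge0$ and the cubes have disjoint interiors. If $\sum_i\theta_i=1$, a change of variables gives
$$
H(g)=H(\varphi)-\sum_i\theta_i\ln\frac{\theta_i}{|I_i|}. \tag{11}
$$

Suppose instead that the weights are arbitrary and all the cubes have side $\lambda\le1$. Derivatives of order $r$ scale by $\lambda^{-r}$, and $\Delta^r_ug$ is an average of translates of $(u\cdot\nabla)^rg$. Together with $\|\Delta_u^rg\|_p\le2^r\|g\|_p$, this gives
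$$
\|\Delta_u^rg\|_p\le C\min\{1,(|u|/\lambda)^r\}\,\|g\|_p\le C(|u|/\lambda)^s\,\|g\|_p .
$$
Therefore
$$
\|g\|_{\rm Lip}\le C\lambda^{-s}\|g\|_p\le C\lambda^{-s-d}\Big(\lambda^d\sum_i\theta_i^p\Big)^{1/p}. \tag{12}
$$

In what follows, $J=[\frac12,1]^d$.

### 6.2 The term $n^{-1/2}\ln L$

Let $I=[0,\lambda]^d$ with $\lambda=\frac12L^{-1/(2s+2d)}$. Let $\eta=1/(6\sqrt n)$ and
$$
f_\pm=(\tfrac12\pm\eta)\varphi_I+(\tfrac12\mp\eta)\varphi_J .
$$
By (12), $\|f_\pm\|_{\rm Lip}\le C\sqrt L\le L$ for large $L$. By (11),
$$
H(f_-)-H(f_+)=2\eta\ln\frac{|J|}{|I|}=\frac{\eta\,d}{s+d}\ln L .
$$
Also
$$
\mathrm{KL}(f_+^{\otimes n}\,\|\,f_-^{\otimes n})=2n\eta\ln\frac{1+2\eta}{1-2\eta}\le12n\eta^2=\frac13 .
$$
Pinsker's inequality and Lemma 6, applied to two point masses, give $\mathcal R\ge c\,n^{-1/2}\ln L$.

### 6.3 The term $\rho$

Cut $[0,\frac12]^d$ into $S=\lceil1/h\rceil^d$ equal cubes $I_1,\dots,I_S$. Their side is at least $h/4$, and $|I_i|=|J|/S$. Put
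$$
k=\lceil\log_2(4S)\rceil,\qquad\varepsilon=c_0\rho,\qquad\delta=\varepsilon/S .
$$
Here $c_0\in(0,1)$ is a small constant depending on $s,p,d$. It is chosen before $L_0$, and the constants $C$ below do not depend on it.

Take $\mu_0,\mu_1$ from Lemma 5 with $m=\lceil2p\rceil+1$, and let $\alpha\le A$ be their common mean. By (1), we have $k\le C\ln n$ and $\delta\le c_0/(n\ln n)$. So for small $c_0$ and large $n$,
$$
\varepsilon(A+1)\le\tfrac14,\qquad16A\varepsilon^2\le\tfrac14,\qquad2en\delta k\le\tfrac12,\qquad\delta k^2\le\tfrac12. \tag{13}
$$

For $v\in[0,k^2]^S$ write $\bar v=\frac1S\sum_iv_i$. If $\varepsilon\bar v\le1$, define
$$
f_v=(1-\varepsilon\bar v)\,\varphi_J+\delta\sum_{i=1}^Sv_i\,\varphi_{I_i}.
$$
Otherwise put $f_v=\varphi_J$. In both cases $f_v$ is a probability density. Let $\pi_j$ be its law when the $v_i$ are independent with law $\mu_j$. We check the hypotheses of Lemma 6.

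**The densities lie in $\mathcal F$.** By (8), each of $v_i$, $v_i^p$ and $v_i\ln v_i$ has second moment at most $A$. By Chebyshev's inequality, with probability at least $\frac78$ the three averages
$$
\bar v,\qquad\frac1S\sum_iv_i^p,\qquad\frac1S\sum_iv_i\ln v_i
$$
are all within $\sqrt{24A/S}$ of their means. This deviation is at most $1$ for large $n$. On this event $\varepsilon\bar v\le\frac14$, and (12) gives
$$
\|f_v\|_{\rm Lip}\le C+C\varepsilon h^{-s}=C+Cc_0L\le L
$$
for small $c_0$ and large $L$.

**The entropies are separated.** On the same event, (11) gives
$$
H(f_v)=G(\bar v)-\frac\varepsilon S\sum_iv_i\ln v_i,
\qquad
G(z)=H(\varphi_J)-(1-\varepsilon z)\ln(1-\varepsilon z)-\varepsilon z\ln\varepsilon .
$$
By (1), $\varepsilon\ge c_0/(n\ln n)$. So for large $n$ and $0\le\varepsilon z\le\frac14$,
$$
|G'(z)|\le\varepsilon\big(1+\ln(1/\varepsilon)\big)\le C\varepsilon\ln n .
$$
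Put $t_j=G(\alpha)-\varepsilon\int x\ln x\,d\mu_j$. Then $t_0-t_1\ge\gamma\varepsilon$ by (9). Under $\pi_j$, on the event above,
$$
|H(f_v)-t_j|\le\frac{C\varepsilon\ln n}{\sqrt S}\le\frac{\gamma\varepsilon}4
$$
for large $n$, because $S\ge n^{d/(s+d)}$.

**The samples are indistinguishable.** Pass from $\mu_0^{\otimes S}$ to $\mu_1^{\otimes S}$ by changing the law of one coordinate at a time. Consider the step that changes $v_i$, and condition on all the other coordinates.

The sum $\delta\sum_{i'\ne i}v_{i'}$ has mean at most $\frac14$ and variance at most $A\varepsilon^2/S$. It therefore exceeds $\frac12$ with probability at most $16A\varepsilon^2/S\le1/(4S)$.

Suppose that it is at most $\frac12$. Since $\delta k^2\le\frac12$, for every $v_i\in[0,k^2]$ we then have
$$
f_v=g+\delta v_i\,(\varphi_{I_i}-\varphi_J),
$$
where $g$ is the density obtained by setting $v_i=0$. Multiplying out the tensor power gives
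$$
f_v^{\otimes n}=\sum_{l=0}^nv_i^l\,g_l,\qquad\|g_l\|_1\le\binom nl(2\delta)^l\le\Big(\frac{2en\delta}l\Big)^l\quad(l\ge1),
$$
where the functions $g_l$ do not depend on $v_i$. Integrate against $\mu_1-\mu_0$. The terms with $l\le k$ vanish by (7), so (13) gives
$$
\Big\|\int f_v^{\otimes n}\,d(\mu_1-\mu_0)(v_i)\Big\|_1
\le\sum_{l>k}\Big(\frac{2en\delta k^2}l\Big)^l
\le\sum_{l>k}2^{-l}\le\frac1{4S}.
$$

Averaging over the other coordinates, each step changes the law of the sample by at most $1/(2S)$ in total variation. The $S$ steps together change it by at most $\frac12$.

Lemma 6 with $\tau=\gamma\varepsilon/4$ now gives $\mathcal R\ge\gamma c_0\rho/12$. Together with §6.2, this proves part (b) and completes the proof of the theorem. ∎
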